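\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\parskip \medskipamount

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\def\tv{_{\mathrm{TV}}}

\begin{document}

\title{The product condition does not imply cutoff\\ for the interchange process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Peres' criterion for cutoff fails for the interchange process. We construct unweighted $n$-vertex graphs on which the process satisfies $\tmix\asymp\trel\log n$ and yet has no total-variation cutoff. More precisely, a single edge added to a graph with cutoff can delay mixing by a constant factor and destroy the cutoff, while changing the Dirichlet form by a factor of only $1+o(1)$. With several weighted edges, the distance from equilibrium can be made to follow $1-e^{-\Lambda}$ over a time interval of length comparable to $\tmix$, where $\Lambda$ is any non-negative convex function vanishing at the right end of the interval.

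We also prove a comparison with independent particles which involves no change of time and no restriction on the number of particles. On every weighted graph, at every time and from every initial configuration, the distances from equilibrium of the $k$-particle interchange process and of $k$ independent random walks satisfy $d^{\IP}\ge 1-(1-(d^{\RW})^2)^{1/4}$. A similar bound holds on hypergraphs with arbitrary shuffling rules.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph with $n$ vertices, in which each edge $e$ carries an independent Poisson clock of rate $r_e>0$. Place $k\le n$ distinguishable particles on distinct vertices, and exchange the contents of the two ends of an edge whenever its clock rings. This is the \emph{interchange process} $\IP(k)$. We write $\IP$ for $\IP(n)$, which is a random walk on the symmetric group. Each particle on its own performs a random walk on $G$, and $\RW(k)$ denotes $k$ independent copies of this walk. By the theorem of Caputo, Liggett and Richthammer \cite{CLR}, all these processes have the same relaxation time $\trel$.

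Let $d_G(t)$ be the total-variation distance between the law of $\IP$ at time $t$ and the uniform distribution, and let $\tmix(\eps)$ be the first time at which $d_G(t)\le\eps$. Put $\tmix:=\tmix(1/4)$. A sequence of graphs has \emph{cutoff} if $\tmix(\eps)/\tmix\to1$ for every $\eps\in(0,1)$. A necessary condition for cutoff is the \emph{product condition} $\trel=o(\tmix)$, and Peres suggested that it should also be sufficient for natural classes of reversible chains (see \cite[Chapter 18]{LP}). This has been confirmed for birth and death chains \cite{DLP}, for random walks on trees \cite{BHP}, and for the reversible exclusion process with reservoirs on arbitrary networks \cite{Salez}.

The interchange process is an obvious candidate for this list. A guiding principle in its study is that it should mix like independent particles \cite{Oliveira,HP20,HP21}, and a product of many copies of a reversible chain is the standard example of cutoff. Cutoff for $\IP$ is known on the complete graph \cite{DS}, on the segment \cite{Lacoin,TY} and on the cycle \cite{Defant}. On dumbbell graphs it holds exactly when the smaller clique grows \cite{PP}. For unlabelled particles, Hermon, Kozma and Salez \cite{HKS} recently proved cutoff on a large class of graphs, including tori of every dimension.

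We show that the product condition nevertheless does not characterise cutoff for $\IP$. We also prove one half of the guiding principle in an exact form: the interchange process cannot be mixed unless independent particles are mixed at the same time.

\subsection{Results}

We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$ along the sequence under consideration.

\begin{thm}[No cutoff under the product condition]\label{T:nocutoff}
There is a sequence of connected graphs, with $n\to\infty$ and $r_e\equiv1$, on which the interchange process satisfies $\tmix\asymp\trel\log n$ and
\[
\tmix(\eps)\longrightarrow\frac{601}{2}-\frac12\log\frac1{1-\eps}\qquad\text{for every }\eps\in(0,\tfrac12].
\]
In particular, the product condition holds and there is no cutoff.
\end{thm}

The ratio $\tmix/\trel$ here has the largest order allowed by Oliveira's conjecture that $\tmix=O(\trel\log n)$ on every graph (see \cite{Oliveira,Alon}). The numerical constants have no significance.

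The theorem comes from a more flexible construction. Below, $\mathcal E_G$ is the Dirichlet form of $\IP$ on $G$.

\begin{thm}[Prescribed profiles and instability of cutoff]\label{T:profiles}
Let $\Lambda:(0,\infty)\to[0,\infty)$ be convex and vanish on $[\frac12,\infty)$. There are connected graphs $G_m$ with $r_e\equiv1$, and graphs $G_m^+$ obtained from them by adding weighted edges, such that as $m\to\infty$:
\begin{enumerate}[(i)]
\item $\trel\to0$ for both sequences, and $\mathcal E_{G_m}\le\mathcal E_{G_m^+}\le(1+o(1))\mathcal E_{G_m}$;
\item for $t<300$, both $d_{G_m}(t)$ and $d_{G_m^+}(t)$ tend to $1$;
\item for $t>300$, we have $d_{G_m}(t)\to0$ and $d_{G_m^+}(t)\to1-e^{-\Lambda(t-300)}$.
\end{enumerate}
If $\Lambda(x)=(1-2x)_+$, it suffices to add one edge of rate $1$.
\end{thm}

If $\Lambda(0+)=\infty$, the limiting profile of $G_m^+$ decreases continuously from $1$ to $0$, so no part of the convergence is abrupt. By (i), the $n!$ eigenvalues of the two processes agree up to a uniform factor $1+o(1)$. Knowing the spectrum to this precision therefore determines neither the occurrence of cutoff nor the leading constant of the mixing time.

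Our last result holds in the general model of Hermon and Pymar \cite{HP21}. There $E$ is a set of hyperedges, and at each ring of $e$ the contents of $e$ are rearranged by an independent random permutation, whose law may depend on $e$ in any way. Let $(V)_k$ be the set of $k$-tuples of distinct vertices. For $\mathbf x\in(V)_k$, let $d_{\mathbf x}^{\IP}(t)$ and $d_{\mathbf x}^{\RW}(t)$ be the total-variation distances at time $t$ of $\IP(k)$ and $\RW(k)$, both started from $\mathbf x$, from the uniform distributions on $(V)_k$ and $V^k$ respectively.

\begin{thm}[Lower bound by independent particles]\label{T:lower}
Suppose that every hyperedge has at most $s$ vertices, where $s\ge2$. Then for all $k\le n$, $\mathbf x\in(V)_k$ and $t\ge0$,
\begin{equation}\label{e:lower}
d^{\IP}_{\mathbf x}(t)\ \ge\ 1-\Big(1-d^{\RW}_{\mathbf x}(t)^2\Big)^{1/(2s)}.
\end{equation}
\end{thm}

Thus, for bounded $s$, $d^{\IP}\to0$ forces $d^{\RW}\to0$, and $d^{\RW}\to1$ forces $d^{\IP}\to1$. On a vertex-transitive graph $d_{\mathbf x}^{\RW}(t)$ does not depend on the starting points, so for every $k$ and $\eps$ the worst-case mixing times satisfy
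\[
\tmix^{\IP(k)}(\eps)\ \ge\ \tmix^{\RW(k)}\Big(\sqrt{1-(1-\eps)^4}\Big).
\]
The comparisons in \cite{HP21} go in the opposite direction. They lose a constant factor in time and require that interactions between particles be rare.

\begin{rmk}
The graphs in Theorems \ref{T:nocutoff} and \ref{T:profiles} have unbounded degrees, and their mixing times at different precisions differ only by bounded factors. We do not decide whether the product condition implies cutoff for $\IP$ on graphs of bounded degree. Nor do we prove an upper bound matching Theorem \ref{T:lower}. For worst-case initial configurations, such a bound would be a sharp form of Oliveira's conjecture.
\end{rmk}

\subsection{The product condition -- earlier counterexamples and the new mechanism}

For reversible chains, the product condition does characterise cutoff in $L^p$ for $p>1$ \cite{CSC}. In total variation there are classical counterexamples of Aldous and of Pak, described in \cite{CSC,LP}. In Aldous' example the chain chooses between two routes of different durations. In Pak's it is resampled from equilibrium at a slow rate. More recently, Blachar, Hermon and Salez \cite{BHS} found counterexamples among abelian Cayley graphs, and Pedrotti and Salez \cite{PS} proved that a local version of the product condition does imply cutoff. Neither classical mechanism carries over directly to $\IP$. A transposition cannot resample the whole configuration, and a choice of route offered to many particles is averaged out.

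Our graph consists of a huge clique, the \emph{core}, with two \emph{arms} attached. A particle is randomised when it reaches the core. From the tip of the first arm this takes time $M+o(1)$, where $M=150$, and from the tip of the second it takes time $M+\frac12+o(1)$. The particles that stay away from the core longest are those which travel up an arm to its tip and back. However, the last unit of time on the way down the second arm is spent in cliques of size much larger than $\sqrt n$. A uniform permutation already sends many particles from one such clique to another, and a few extra ones cannot be detected. Consequently, each arm retains detectable information until time $2M$, and there is cutoff at that time.

Now join the two tips by an edge. A particle can then travel up one arm and down the other. This takes time up to $2M+\frac12$, and it is always detectable because the first arm is small. The new edge rings only a Poisson number of times, so at times between $2M$ and $2M+\frac12$ the probability that such a particle exists is bounded away from $0$ and $1$.

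The main difficulty is that there are polynomially many particles in the arms, and large deviations in their travel times could hide this effect. We suppress these by accumulating the delay over many volume scales, each of which is crossed quickly. This idea goes back to Kozma's example for the spectral profile \cite{Kozma}. Related constructions were used by Hermon \cite{Hermon}, and by Hermon and Kozma \cite{HK}, who showed that the mixing time of $\IP$ is sensitive to bounded changes of the geometry. For a single random walk, the instability of cutoff under small perturbations was shown by Hermon and Peres \cite{HPeres}.

Theorem \ref{T:lower} rests on a finite-time version of the permanent inequality of Carlen, Lieb and Loss \cite{CLL}. For labelled particles it plays the role that Liggett's negative correlation inequality \cite[Chapter VIII]{Liggett} plays for unlabelled ones.

\section{Preliminaries}

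\subsection{Notation and basic definitions}

The law of a random variable $X$ is denoted by $\law[X]$, and $\|\cdot\|\tv$ is the total-variation distance. We write $p_t(x,y)$ for the transition probabilities of $\RW(1)$ and $P_t$ for its semigroup. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

A configuration of $\IP$ is a permutation $\sigma$ of $V$, where $\sigma(x)$ is the position of the particle labelled $x$. Permutations are composed from right to left, and $\pi$ is the uniform distribution on them. A \emph{shuffle} of a set $S\subseteq V$ is a uniform permutation of $S$, extended by the identity. A shuffle of a family of disjoint sets is a product of independent shuffles of its members.

\subsection{Graphical construction}

For $u\le v$ let $I_{[u,v]}$ be the composition of the transpositions whose clocks ring during $[u,v]$, and put $I_t:=I_{[0,t]}$. Then $I_t$ is the configuration of $\IP$ at time $t$, started from the identity. The $n$ paths $u\mapsto I_u(x)$, $0\le u\le t$, are called \emph{trajectories}, and we identify each with its starting vertex $x$.

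The trajectory passing through a given vertex at a given time is a random walk, whether it is followed forwards or backwards. Moreover, the law of the family of all trajectories is invariant under the time reversal $u\mapsto t-u$. We use both facts freely on graphs.

\subsection{Some auxiliary results}

The first lemma allows us to shuffle the particles that remain in a large clique during a short time interval.

\begin{lemma}\label{L:insert}
Let $Q_1,\dots,Q_p$ be disjoint cliques whose edges have rate $1$, and let $W=[a,a+\delta]$. Let $S_i$ be the set of $x\in Q_i$ such that $I_{[a,u]}(x)\in Q_i$ for all $u\in W$. Given the clocks, let $U$ be a shuffle of $S_1,\dots,S_p$. There is an absolute constant $C$ such that, for every $N\ge2$,
\[
\|\law[I_W]-\law[I_WU]\|\tv\le\PP\Big[\min_i|S_i|<N\Big]+p\,2^{-\lfloor\delta N/(C\log n)\rfloor}.
\]
\end{lemma}

\begin{proof}
Let $\omega\subset E\times W$ be the set of rings. Let $\mathcal R(\omega)$ be the set of pairs $(e,u)$ such that, just before time $u$, both ends of $e$ hold particles that started in the same set $S_i$. Adding points of $\mathcal R(\omega)$ to $\omega$, or removing them, does not affect the particles that started outside $\bigcup_iS_i$. Nor does it affect the set of positions occupied by the particles from $S_i$. It therefore changes neither the sets $S_i$ nor $\mathcal R(\omega)$.

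It follows that
\[
\omega\mapsto(\omega_0,\omega_1):=\big(\omega\setminus\mathcal R(\omega),\ \omega\cap\mathcal R(\omega)\big)
\]
is a bijection onto the pairs satisfying $\omega_0\cap\mathcal R(\omega_0)=\emptyset$ and $\omega_1\subset\mathcal R(\omega_0)$. The density of a Poisson process is a constant times a product over its points. Hence, given $\omega_0$, the set $\omega_1$ is a rate $1$ Poisson process on $\mathcal R(\omega_0)$.

Let $I^0$ be the permutation generated by $\omega_0$. Any two $\omega_0$-trajectories starting in $S_i$ are adjacent at all times, so $\omega_1$ exchanges them at rate $1$. Thus, given $\omega_0$, we have $I_W=I^0\rho_1\cdots\rho_p$, where the $\rho_i$ are independent interchange processes on the complete graphs on the $S_i$, run for time $\delta$. The conditional law of $I_WU$ is that of $I^0U$.

By \cite{DS}, the interchange process on the complete graph with $m\ge2$ vertices and unit rates has mixing time at most $Cm^{-1}\log m$. After $\ell$ mixing times its distance from equilibrium is at most $2^{-\ell}$. The lemma follows.
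\end{proof}

Next we show that three shuffles of very large sets randomise everything that they touch.

\begin{lemma}\label{L:three}
Let $C_1,C_2,C_3\subset V$ have size at most $n/2$, and let $Z=C_1\cap C_2\cap C_3$. Let $U_1,U_2,U_3$ be independent, with $U_i$ a shuffle of $V\setminus C_i$, and let $U$ be a shuffle of $V\setminus Z$. Then
\[
\|\law[U_3U_2U_1]-\law[U]\|\tv\le\frac2n\Big(|C_1|\,|C_2\cap C_3|+|C_1\cap C_2|\,|C_3|\Big)+\frac4{n^2}|C_1|\,|C_2|\,|C_3|.
\]
\end{lemma}

\begin{proof}
Apply the three shuffles to two configurations, the first equal to the identity and the second distributed as $U$. The second configuration keeps its law.

We couple the $i$th shuffles as follows. Shuffle $V\setminus C_i$ in the first configuration. In the second, send every label which lies in $V\setminus C_i$ in both configurations to the position it received in the first. Then arrange the other labels in $V\setminus C_i$ uniformly on the set $R_i$ of remaining positions.

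Let $D_i$ be the set of positions holding different labels after step $i$. Then $D_0\cap Z=\emptyset$ and
\[
D_i\subseteq(D_{i-1}\cap C_i)\cup R_i,\qquad |R_i|\le|D_{i-1}\cap C_i|.
\]
Given the past, $R_i$ is a uniform subset of $V\setminus C_i$ of a known size. In particular $D_3$ is empty if $D_2\cap C_3$ is empty, and
\[
D_2\cap C_3\subseteq(R_1\cap C_2\cap C_3)\cup(R_2\cap C_3).
\]
The first set on the right has expected size at most $\frac2n|C_1||C_2\cap C_3|$. The second has expected size at most $\frac2n|C_3|\,\EE|R_2|$, and $\EE|R_2|\le|C_1\cap C_2|+\frac2n|C_1||C_2|$.
\end{proof}

Finally, a few particles that were never randomised cannot be detected, provided that both their labels and their positions are hidden in sets much larger than $\sqrt n$. This is a standard second moment computation.

\begin{lemma}\label{L:hide}
Let $Z\subset V$ have size $z$, and let $U$ be a shuffle of $V\setminus Z$. Let each of $H$ and $H'$ be a shuffle of a family of disjoint sets which cover $Z$ and have size at least $N$, where $N\le n$. Suppose that $U,H,H'$ are independent. If $z^2n/N^2\to0$, then $\|\law[H'UH]-\pi\|\tv\to0$.
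\end{lemma}

\begin{proof}
Let $\Gamma=\{(H^{-1}(x),H'(x)):x\in Z\}$. Given $H$ and $H'$, the permutation $H'UH$ is uniform among those whose graph contains $\Gamma$. Let $f$ be the density of $\law[H'UH]$ with respect to $\pi$. Let $\Gamma'$ be an independent copy of $\Gamma$, and put $X=|\Gamma\cap\Gamma'|$. The graph of a uniform permutation contains $\Gamma$ with probability at least $n^{-z}$, and contains $\Gamma\cup\Gamma'$ with probability at most $(n-2z)^{-(2z-X)}$. Hence
\[
\pi(f^2)\le(1-2z/n)^{-2z}\,\EE[n^X].
\]
Condition on $\Gamma$ and reveal the pairs of $\Gamma'$ one at a time. Each belongs to $\Gamma$ with conditional probability at most $z/(N-z)^2$, so
\[
\EE[n^X]\le\Big(1+\frac{zn}{(N-z)^2}\Big)^z.
\]
The hypothesis implies $z^2/n\to0$ and $z/N\to0$. Therefore $\pi(f^2)\to1$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{The graphs and the motion of one particle}

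\subsection{The construction}

Put $M=150$. Fix $\eta\in(0,1)$ and an integer $K\ge96M/\eta^2$. The graphs are indexed by an integer $L\to\infty$, and implicit constants may depend on all the fixed parameters. For $b\in(0,\frac12]$ put
\[
j(b):=\big\lceil24Le^{-K(M+b-1)}\big\rceil.
\]

The graph $G$ consists of a clique $B$ of size $2^{40L}$, called the \emph{core}, and two \emph{arms} $A_1$ and $A_2$. Each arm is a disjoint union of cliques called \emph{levels}, and level $j$ has $2^j$ vertices.
\begin{itemize}
\item The levels of $A_1$ are numbered $\lceil Le^{-KM}\rceil,\dots,L$.
\item The levels of $A_2$ are numbered $j(\frac12),\dots,25L$. Those with $24L\le j<25L$ are called \emph{slow}.
\end{itemize}
The lowest level of an arm is its \emph{tip}. We denote its last level by $J$, so that $J=L$ or $J=25L$. For the levels of either arm define
\[
a_j:=\begin{cases}L&\text{if level $j$ is slow},\\ 2^{40L-J-1}&\text{if }j=J,\\ Kj&\text{otherwise.}\end{cases}
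\]

For $j<J$, join levels $j$ and $j+1$ by a bipartite graph in which the vertices of level $j$ have degree $2a_j$ and those of level $j+1$ have degree $a_j$. For instance, join $y\in\mathbb Z_{2^{j+1}}$ to the residues of $y,\dots,y+a_j-1$ modulo $2^j$; note that $a_j\le2^j$ for large $L$. Finally, join each vertex of $B$ to exactly one vertex in the last level of each arm, in such a way that each vertex of that level has $2a_J$ neighbours in $B$. All edges of $G$ have rate $1$. We have
\begin{equation}\label{e:sizes}
|A_1|\le2^{L+1},\qquad|A_2|\le2^{25L+1},\qquad n=(1+o(1))2^{40L},\qquad a_*:=\min a_j\asymp L,
\end{equation}
where the minimum is over both arms.

Fix $p\ge0$, distinct numbers $b_1,\dots,b_p\in(0,\frac12]$, and rates $r_1,\dots,r_p>0$. Choose a vertex $o$ in the tip of $A_1$, and a vertex $o_i$ in level $j(b_i)$ of $A_2$ for each $i$. The graph $G^+$ is obtained from $G$ by adding the edges $\{o,o_i\}$ with rates $r_i$. We call these edges \emph{links}. When $p=0$ we have $G^+=G$.

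\begin{prop}\label{P:main}
As $L\to\infty$, the relaxation time of $G^+$ is of order $1/L$. For every fixed $t>0$ outside $[2M,2M+\eta]$,
\[
d_{G^+}(t)\longrightarrow\begin{cases}1&\text{if }t<2M,\\[2pt] 1-\exp\Big(-2\sum_{i=1}^pr_i(2M+b_i-t)_+\Big)&\text{if }t>2M+\eta.\end{cases}
\]
\end{prop}

We prove the statement about the relaxation time at the end of this section, and the limits in Section \ref{S:profile}.

\subsection{Time spent away from the core}

In this subsection all trajectories are those of $G$. The clique containing a given particle evolves as a Markov chain, which we call the \emph{level chain}. In either arm it jumps from $j$ to $j+1$ at rate $2a_j$, where level $J+1$ means $B$. Except at the tip, it jumps from $j$ to $j-1$ at rate $a_{j-1}$. It leaves $B$ at total rate $2$. It is reversible with respect to the sizes of the cliques.

For each arm define
\[
m_j:=\sum_{i=j}^J\frac1{a_i},\qquad m_{J+1}:=0.
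\]
Estimating the harmonic sums gives
\begin{equation}\label{e:means}
m_{\mathrm{tip}}\to M\ \text{ in }A_1,\qquad\qquad m_{j(b)}\to M+b\ \text{ and }\ m_{24L}\to1\ \text{ in }A_2.
\end{equation}

\begin{lemma}\label{L:tail}
Fix an arm, one of its levels $j$, and $\ell\in\{j,\dots,J+1\}$. Let $\beta\in(0,1]$ and $0\le\theta\le\frac\beta6\min_{i\ge j}a_i$.
\begin{enumerate}[(a)]
\item Start the level chain at $i$, where $j\le i\le\ell$. The probability that it remains in $\{j,\dots,J\}$ up to time $u$, and is then at a level at most $\ell$, is at most
\[
\exp\big(-\theta[u-(1+\beta)(m_i-m_\ell)]\big).
\]
\item Fix a time interval of length $u$. Consider the trajectories which remain in the arm throughout this interval, whose lowest level during it is $j$, and which finish it at a level at most $\ell$. Their expected number is at most
\[
2^j(1+50KLu)\exp\big(-\theta[u-(1+\beta)(2m_j-m_\ell)]\big).
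\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_i=1+(1+\beta)\theta/a_i$ and $F(i)=g_ig_{i+1}\cdots g_J$ for $j\le i\le J$. Set $F(J+1)=1$, and $F=0$ below level $j$. The condition on $\theta$ gives
\[
g_i\le1+\frac\beta3\le\frac{2(1+\beta)}{2+\beta}.
\]
Apply the generator of the level chain to $F$ at a level $i\in\{j,\dots,J\}$. The jump to $i+1$ contributes
\[
2a_i\big(F(i+1)-F(i)\big)=-\frac{2(1+\beta)\theta}{g_i}F(i)\le-(2+\beta)\theta F(i).
\]
The jump to $i-1$ contributes $(1+\beta)\theta F(i)$ if $i>j$, and at most $0$ if $i=j$. The total is at most $-\theta F(i)$. So, writing $Y$ for the level chain, $e^{\theta u}F(Y_u)$ is a supermartingale until $Y$ leaves $\{j,\dots,J\}$. As $F$ is non-increasing on $\{j,\dots,J+1\}$, the probability in (a) is at most $e^{-\theta u}F(i)/F(\ell)$. The inequality $1+x\le e^x$ now gives (a).

For (b), take the interval to be $[0,u]$ and split each trajectory at its first visit to level $j$. There are $2^j$ trajectories which start at level $j$, and (a) applies to each of them. Other trajectories can contribute only if $j<J$. By reversibility, the expected number which remain in $\{j+1,\dots,J\}$ until they jump to $j$ at a time in $\mathrm dv$ equals
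\[
2^{j+1}a_j\,\PP_{j+1}\big[Y\text{ remains in }\{j+1,\dots,J\}\text{ up to time }v\big]\,\mathrm dv.
\]
By (a), with $\ell=J+1$, this probability is at most $\exp(-\theta[v-(1+\beta)m_j])$. Apply (a) again for the remaining time $u-v$, integrate over $v\in[0,u]$, and use $a_j\le25KL$.
\end{proof}

The factor $2^j$ in (b) counts the opportunities for a large deviation. We chose $a_j=Kj$ so that $\theta$ can be taken to be a large multiple of $j$, which overcomes this factor.

\begin{lemma}\label{L:survive}
Fix $T<\infty$. The following hold uniformly over time intervals of length $u\le T$.
\begin{enumerate}[(a)]
\item If $u\ge M-1$, then for large $L$ the expected number of trajectories which avoid $B$ throughout the interval is at most $2^L$.
\item If $u\ge2M+\eta$, then w.h.p.\ every such trajectory lies in $A_2$ and is at a level greater than $24L$ at both ends of the interval.
\end{enumerate}
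\end{lemma}

\begin{proof}
A trajectory which avoids $B$ remains in one arm. Let $j$ be its lowest level.

Suppose first that $j>L/K$. Then $a_i\ge L$ for all $i\ge j$, and
\[
m_j\le K^{-1}\log(24K)+1+o(1)\le2.
\]
Apply Lemma \ref{L:tail}(b) with $\beta=1$, $\theta=L/6$ and $\ell=J+1$. If $u\ge M-1$, the expected number of trajectories of this kind, summed over $j$, is at most
\[
O(L)\,2^{25L}e^{-(M-9)L/6}=o(1),
\]
because $141/6>25\log2$. The same lemma with $\theta=0$ shows that the levels $j\le L/K$ contribute at most $O(L)2^{L/K}$. This proves (a).

For (b) it remains to consider $j\le L/K$, in which case $a_i\ge Kj$ for all $i\ge j$. Take $\beta=\eta/(8M)$ and $\theta=\beta Kj/6$. Take $\ell=J+1$ in $A_1$ and $\ell=24L$ in $A_2$. By \eqref{e:means}, $2m_j-m_\ell\le2M+o(1)$ in both arms. Hence, for large $L$,
\[
\theta\big[u-(1+\beta)(2m_j-m_\ell)\big]\ge\frac{\theta\eta}2=\frac{\eta^2Kj}{96M}\ge j.
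\]
The expected number of trajectories finishing at a level at most $\ell$ is thus at most $O(L)\sum_j(2/e)^j$. This tends to $0$, since the indices of both tips are of order $L$. Time reversal gives the same conclusion at the start of the interval.
\end{proof}

\begin{lemma}\label{L:exit}
Let $\zeta$ be the hitting time of $B$ for the random walk on $G$. Then $\zeta\to M$ in probability if the walk starts at $o$, and $\zeta\to M+b_i$ in probability if it starts at $o_i$.
\end{lemma}

\begin{proof}
Let $j$ be the starting level and $j_0$ the tip of its arm. The usual formula for birth and death chains gives
\[
\EE[\zeta]=\sum_{i=j}^J\frac{2^{j_0}+\dots+2^i}{2^{i+1}a_i}=m_j-O(1/a_*).
\]
By Lemma \ref{L:tail}(a), applied to the whole arm, for every $\beta\in(0,1]$ we have
\[
\PP[\zeta>u]\le\exp\big(-\tfrac16\beta a_*[u-(1+\beta)m_j]\big).
\]
Hence $\EE[(\zeta-m_j)_+]\le\beta m_j+6/(\beta a_*)$. As $\beta$ is arbitrary, this expectation tends to $0$. Together with the formula for the mean, this gives $\EE|\zeta-m_j|\to0$. Now use \eqref{e:means}.
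\end{proof}

\subsection{The relaxation time}

Lemma \ref{L:tail}(a) shows that the level chain killed at $B$ has smallest eigenvalue at least $a_*/6$. Since $B$ is a single state of that chain, Cauchy interlacing shows that its spectral gap is at least $a_*/6$.

The functions which are constant on each level and on $B$ form an invariant subspace for the generator of $\RW(1)$ on $G$, and there it acts as the level chain. On the orthogonal complement, the edges inside the cliques alone give a Rayleigh quotient at least the size of the smallest clique, which is exponential in $L$. So the spectral gap of $G$ is at least $a_*/6$ for large $L$. In particular, on $G$,
\begin{equation}\label{e:heat}
\max_{x,y}p_u(x,y)\le\frac1n+e^{-a_*u/6}\longrightarrow0\qquad\text{for every fixed }u>0.
\end{equation}
Adding the links cannot decrease the gap. Testing with the indicator of the tip of $A_1$ shows that the gap of $G^+$ is $O(L)$. By \cite{CLR}, the interchange process has the same gap. This proves the first statement of Proposition \ref{P:main}.

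\section{Proof of the limit profile: Proposition \ref{P:main}}\label{S:profile}

\subsection{The effect of the links and the lower bound}\label{S:links}

We construct the process on $G^+$ from the clocks of $G$ and independent clocks on the links. The latter do not depend on $L$. We condition on their finitely many rings in $[0,t]$, and let $L\to\infty$ with these rings fixed. The conditioning can then be removed by dominated convergence.

Each ring of a link involves two trajectories of $G$, namely those at its two ends at that moment. By \eqref{e:heat}, all the trajectories involved are distinct w.h.p. On this event, the trajectories of $G^+$ are obtained from those of $G$ by exchanging the continuations of the two trajectories at each ring. We call the resulting trajectories \emph{spliced}. All other trajectories of $G^+$ are trajectories of $G$.

Let $\mathcal D$ be the set of permutations which map some vertex of $A_1$ into $A_1\cup A_2$, or some vertex of $A_2$ into $A_1$. By \eqref{e:sizes},
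\begin{equation}\label{e:rare}
\pi(\mathcal D)\le2|A_1|(|A_1|+|A_2|)/n\longrightarrow0.
\end{equation}

Suppose that $t<2M$. By Lemma \ref{L:exit}, w.h.p.\ the trajectory of $G$ which is at $o$ at time $t/2$ lies in $A_1$ throughout $[0,t]$. By \eqref{e:heat}, w.h.p.\ it is involved in no ring of a link. Thus $I_t\in\mathcal D$ w.h.p., and $d_{G^+}(t)\to1$.

From now on fix $t>2M+\eta$. Call a ring of the $i$th link \emph{visible} if its time belongs to
\[
(t-M-b_i,\ M)\ \cup\ (t-M,\ M+b_i).
\]
These intervals, which may be empty, are disjoint subsets of $(0,t)$. Each has length $(2M+b_i-t)_+$. So the probability that some ring is visible is
\[
v(t):=1-\exp\Big(-2\sum_ir_i(2M+b_i-t)_+\Big).
\]

Consider a ring of the $i$th link at time $u$. One of the spliced trajectories has the past of a walk at $o$ and the future of a walk at $o_i$. If $u<M$ and $t-u<M+b_i$, then by Lemma \ref{L:exit} it starts in $A_1$ and ends in $A_2$ w.h.p. Similarly, if $u<M+b_i$ and $t-u<M$, then the other one starts in $A_2$ and ends in $A_1$ w.h.p. So $I_t\in\mathcal D$ w.h.p.\ whenever some ring is visible, and \eqref{e:rare} gives
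\[
\liminf_{L\to\infty}d_{G^+}(t)\ge v(t).
\]

\subsection{The trajectories missed by the core}

Put $\delta=2^{-14L}$ and consider the three time windows
\[
W_1=[0,\delta],\qquad W_2=\Big[\frac{t-\delta}2,\frac{t+\delta}2\Big],\qquad W_3=[t-\delta,t].
\]
A trajectory \emph{rests} in a clique during a window if it stays in that clique throughout the window. Let $C_i$ be the set of trajectories which do not rest in $B$ during $W_i$, and let $Z=C_1\cap C_2\cap C_3$.

\begin{lemma}\label{L:good}
The following statements hold w.h.p.\ for $G$. They also hold w.h.p.\ for $G^+$, for almost every realisation of the link clocks with no visible ring.
\begin{enumerate}[(a)]
\item $|C_i|\le L2^{26L}$ for each $i$, and $|C_1\cap C_2|,\,|C_2\cap C_3|\le L2^{12L}$.
\item $|Z|\le2^{2L}$.
\item Every trajectory in $Z$ rests in a slow level during $W_1$, and in a slow level during $W_3$.
\end{enumerate}
\end{lemma}

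\begin{proof}
We begin with $G$. Put
\[
q:=\frac{|A_1|+|A_2|}{|B|}+2\delta\le3\cdot2^{-14L}.
\]
By stationarity, the level chain started at $B$ is outside $B$ at any given time with probability at most $(|A_1|+|A_2|)/|B|$. It leaves $B$ at rate $2$. The strong Markov property therefore gives the following fact.
\begin{itemize}
\item[$(*)$] A trajectory which is in $B$ at a stopping time no later than the start of $W_i$ belongs to $C_i$ with conditional probability at most $q$.
\end{itemize}
We also have $\EE|C_i|\le q|B|\le3\cdot2^{26L}$.

Each of the two gaps between the windows has length at least $M-1$. A trajectory in $C_1\cap C_2$ either avoids $B$ during the first gap or visits it there. By Lemma \ref{L:survive}(a) and $(*)$,
\[
\EE|C_1\cap C_2|\le2^L+q\,\EE|C_1|=O(2^{12L}).
\]
Time reversal gives the same bound for $C_2\cap C_3$. Markov's inequality now proves (a), even with its bounds halved.

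Call a trajectory a \emph{survivor} if it avoids $B$ during $[\delta,t-\delta]$. A trajectory in $Z$ which is not a survivor is of at least one of three types.
\begin{itemize}
\item It avoids $B$ in the first gap and visits $B$ later, by time $t-\delta$. By Lemma \ref{L:survive}(a) and $(*)$, the expected number of these is at most $2^Lq$.
\item It avoids $B$ in the second gap and visits $B$ earlier, at or after time $\delta$. The same bound holds by time reversal.
\item It visits $B$ in both gaps. Applying $(*)$ twice, the expected number of these is at most $q^2\,\EE|C_1|=O(2^{-2L})$.
\end{itemize}
So w.h.p.\ every trajectory in $Z$ is a survivor, and (b) follows from Lemma \ref{L:survive}(a).

We turn to (c). The expected number of trajectories which avoid $B$ during $[\delta,t-2\delta]$ is at most $2^L$. Consider one of them at time $t-2\delta$. If it is not in the last level of its arm, it changes level before time $t$ with probability $O(L\delta)$. If it is in the last level, it jumps to $B$ at a rate of at least $2^{15L}$ and to the previous level at rate $O(L)$. In that case it is a survivor with probability at most
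\[
\exp(-2^{15L}\delta)+O(L2^{-15L}).
\]
Both probabilities are $o(2^{-L})$. Hence w.h.p.\ every survivor rests during $W_3$ in a level which is not the last of its arm. For large $L$ we have $t-2\delta\ge2M+\eta$, so by Lemma \ref{L:survive}(b) this level is w.h.p.\ slow. Time reversal deals with $W_1$.

Now consider $G^+$, and suppose that no ring is visible. We may also assume that no ring occurs at an endpoint of the intervals defining visibility. The number of spliced trajectories is bounded, so (a) remains true. By Lemma \ref{L:exit}, w.h.p.\ each spliced trajectory either reaches $B$ before time $t-\delta$ when followed forwards from its ring, or reaches $B$ after time $\delta$ when followed backwards. By $(*)$ or its time reversal, it then rests in $B$ during $W_3$ or $W_1$ w.h.p. So w.h.p.\ no spliced trajectory belongs to $Z$, and (b) and (c) follow from the case of $G$.
\end{proof}

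\subsection{The upper bound}

We now work on $G^+$, with no conditioning on the links. We apply Lemma \ref{L:insert} with $N=2^{24L-1}$ in each window. In $W_2$ we use only the clique $B$. In $W_1$ and $W_3$ we use $B$ and the $L$ slow levels.

Each of these cliques has at least $2N$ vertices, and a particle leaves it at rate $O(L)$. By Markov's inequality, the probability that for some clique and some window fewer than $N$ trajectories rest in it is $O(L^2\delta)=o(1)$. Also, $\delta N=2^{10L-1}$. So the error in Lemma \ref{L:insert} is $o(1)$ in each window.

The permutation $I_t$ is a product of five independent factors, corresponding to the three windows and the two gaps. Replace each factor $I_{W_i}$ by its shuffled version from Lemma \ref{L:insert}. This changes the law of the product by $o(1)$ in total variation.

Now move the inserted shuffles to the right by conjugation. A shuffle of a set of positions at time $a$ becomes a shuffle of the trajectories occupying these positions, since $UI_a=I_a(I_a^{-1}UI_a)$. Shuffles of disjoint sets commute, so the modified product can be written as
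\[
I_t\,H'\,U_3U_2U_1\,H.
\]
Given all the clocks, the last five factors are independent, and they have the following laws.
\begin{itemize}
\item $U_i$ is a shuffle of $V\setminus C_i$.
\item $H$ is a shuffle of $L$ disjoint sets, one for each slow level, consisting of the trajectories which rest in that level during $W_1$.
\item $H'$ is the corresponding shuffle for $W_3$.
\end{itemize}
The uniform distribution is invariant under multiplication by $I_t$. By convexity of the total-variation distance,
\begin{equation}\label{e:upper}
d_{G^+}(t)\le o(1)+\EE\,\big\|\law[H'U_3U_2U_1H\mid\text{clocks}]-\pi\big\|\tv.
\end{equation}

Suppose that the three statements of Lemma \ref{L:good} hold, and that all the sets shuffled by $H$ and $H'$ have size at least $N$. By Lemma \ref{L:three} and statement (a), we may replace $U_3U_2U_1$ by a shuffle of $V\setminus Z$ at a cost of
\[
O\big(L^22^{38L-40L}+L^32^{78L-80L}\big)=o(1).
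\]
By statement (c), the sets shuffled by $H$ cover $Z$, and so do those shuffled by $H'$. By statement (b),
\[
|Z|^2n/N^2=O\big(2^{4L+40L-48L}\big)=o(1).
\]
Lemma \ref{L:hide} therefore shows that the conditional distance in \eqref{e:upper} is $o(1)$, uniformly on this event. By Lemma \ref{L:good}, the event has probability at least $1-v(t)-o(1)$. Hence $\limsup d_{G^+}(t)\le v(t)$. Together with Section \ref{S:links}, this proves Proposition \ref{P:main}.\qed

\section{Proofs of Theorems \ref{T:nocutoff} and \ref{T:profiles}}

\begin{proof}[Proof of Theorem \ref{T:nocutoff}]
Apply Proposition \ref{P:main} with $\eta=\frac18$ and a single link, with $b_1=\frac12$ and $r_1=1$. All edges of $G^+$ then have rate $1$, and
\[
d_{G^+}(t)\to1-e^{-(601-2t)_+}\qquad\text{for }t>300+\tfrac18.
\]
The limit is continuous and strictly decreasing on $(300+\frac18,\,300+\frac12]$, where it takes every value in $[0,1-e^{-3/4})$. Since $1-e^{-3/4}>\frac12$ and $d_{G^+}$ is non-increasing, the stated limit of $\tmix(\eps)$ follows. Finally, $\tmix\asymp1$ and $\trel\asymp1/L\asymp1/\log n$.
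\end{proof}

\begin{proof}[Proof of Theorem \ref{T:profiles}]
The function $\Lambda$ is continuous and non-increasing. For $m\ge3$, interpolate it linearly between the points $\frac1{2m},\frac2{2m},\dots,\frac12$, extend the first segment linearly to the left, and extend by zero to the right. By convexity, the result has the form
\[
\Lambda_m(x)=2\sum_ir_i(b_i-x)_+,
\]
with finitely many $r_i>0$ and distinct $b_i\in(0,\frac12]$. Moreover, $\Lambda_m\to\Lambda$ pointwise. If $\Lambda(x)=(1-2x)_+$, the sum has one term, with $r_1=1$.

Construct $G$ and $G^+$ with these links and with $\eta=1/m$. A transposition of rate $r$ contributes at most $2r\operatorname{Var}_\pi(f)$ to the Dirichlet form of a function $f$. The Poincar\'e inequality for $\IP$ on $G$ therefore gives
\[
\mathcal E_G\le\mathcal E_{G^+}\le\Big(1+2\trel(G)\sum_ir_i\Big)\mathcal E_G.
\]
Enumerate the positive rationals. By Proposition \ref{P:main}, applied both with and without the links, we can choose $L=L(m)$ so large that the following hold.
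\begin{itemize}
\item Both $\trel(G)$ and $2\trel(G)\sum_ir_i$ are at most $1/m$.
\item At each of the first $m$ rationals which lies outside $[300,300+1/m]$, both $d_G$ and $d_{G^+}$ are within $1/m$ of their limits.
\end{itemize}
Call the resulting graphs $G_m$ and $G_m^+$. Then (i) holds, and (ii) and (iii) hold at rational times. They extend to all $t\ne300$, because the distances are monotone and the limits are continuous away from $300$.
\end{proof}

\section{Proof of the lower bound by independent particles: Theorem \ref{T:lower}}

In this section we work on a hypergraph whose hyperedges have at most $s$ vertices. We write $\sigma_e$ for the random permutation applied when $e$ rings, and $I_t$ for the composition of the permutations applied up to time $t$.

\begin{lemma}\label{L:holder}
For all $\mathbf x\in(V)_k$, $t\ge0$ and $\psi_1,\dots,\psi_k:V\to[0,\infty)$,
\begin{equation}\label{e:holder}
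\EE\Big[\prod_{i=1}^k\psi_i(I_t(x_i))^{1/s}\Big]\le\prod_{i=1}^k\big(P_t\psi_i(x_i)\big)^{1/s}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that the $\psi_i$ are positive. For $u\in[0,t]$ and $\mathbf y\in(V)_k$, put
\[
h_i(u,\cdot)=P_{t-u}\psi_i,\qquad\Phi(u,\mathbf y)=\prod_ih_i(u,y_i)^{1/s}.
\]
The $y_i$ are distinct, so $\sigma_e$ moves at most $s$ of them. Apply the inequality of arithmetic and geometric means to the corresponding ratios, padded with ones to make $s$ terms. This gives
\[
\frac{\Phi(u,\sigma_e\mathbf y)}{\Phi(u,\mathbf y)}-1\le\frac1s\sum_{i=1}^k\Big(\frac{h_i(u,\sigma_ey_i)}{h_i(u,y_i)}-1\Big).
\]
Take expectations over $\sigma_e$, multiply by $r_e$ and sum over $e$. Writing $\mathcal G_k$ for the generator of $\IP(k)$, we obtain
\[
\frac{\mathcal G_k\Phi}{\Phi}(u,\mathbf y)\le\frac1s\sum_{i=1}^k\frac{\mathcal G_1h_i}{h_i}(u,y_i)=-\frac{\partial_u\Phi}{\Phi}(u,\mathbf y).
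\]
Hence $\Phi(u,I_u(\mathbf x))$ is a supermartingale. Comparing its expectations at times $0$ and $t$ gives \eqref{e:holder}.
\end{proof}

Let $\pi_k$ be the uniform distribution on $(V)_k$. Applying Lemma \ref{L:holder} on the complete graph and letting $t\to\infty$ yields
\begin{equation}\label{e:CLL}
\sum_{\mathbf y}\pi_k(\mathbf y)\prod_{i=1}^k\psi_i(y_i)^{1/s}\le\prod_{i=1}^k\Big(\frac1n\sum_y\psi_i(y)\Big)^{1/s}.
\end{equation}
For $s=2$ this is the inequality of Carlen, Lieb and Loss \cite{CLL}.

\begin{proof}[Proof of Theorem \ref{T:lower}]
For probability measures $\mu$ and $\nu$, let $\mathsf A(\mu,\nu)=\sum_y\sqrt{\mu(y)\nu(y)}$ be their Hellinger affinity. It is multiplicative for product measures, and
\begin{equation}\label{e:lecam}
1-\|\mu-\nu\|\tv\le\mathsf A(\mu,\nu)\le\sqrt{1-\|\mu-\nu\|\tv^2}.
\end{equation}
Put $\mu=\law[I_t(\mathbf x)]$ and $f_i(y)=np_t(x_i,y)$, and define
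\[
\alpha_i=\frac1n\sum_y\sqrt{f_i(y)},\qquad F(\mathbf y)=\prod_if_i(y_i)^{1/(2s)}.
\]
Then $\prod_i\alpha_i$ is the affinity between the law of $\RW(k)$ at time $t$ and the uniform distribution on $V^k$. The function $F$ is positive on the support of $\mu$.

Apply \eqref{e:holder} with $\psi_i=f_i^{-1/2}\mathbf 1_{\{f_i>0\}}$, and \eqref{e:CLL} with $\psi_i=f_i^{1/2}$. We get
\[
\mu(1/F)\le\prod_i\alpha_i^{1/s}\qquad\text{and}\qquad\pi_k(F)\le\prod_i\alpha_i^{1/s}.
\]
By the Cauchy--Schwarz inequality,
\[
\mathsf A(\mu,\pi_k)\le\sqrt{\mu(1/F)\,\pi_k(F)}\le\Big(\prod_i\alpha_i\Big)^{1/s}.
\]
Using the left inequality of \eqref{e:lecam} for $\IP(k)$ and the right one for $\RW(k)$ gives \eqref{e:lower}.
\end{proof}

\begin{rmk}
The exponent $1/s$ in the last display cannot be improved for graphs. For two particles on a single edge we have $\mathsf A(\mu,\pi_2)=(\alpha_1\alpha_2)^{1/2}$ at all times.
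\end{rmk}

\end{document}
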